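\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\sVect}{\mathbf{sVect}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
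\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\title{The categorical Heisenberg relation and the classification of symmetric self-adjoint Hopf categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Gal and E.~Gal proved that a symmetric self-adjoint Hopf category, which by definition is graded, semisimple and of characteristic zero, carries a categorical action of its Heisenberg double. We find all semisimple symmetric monoidal categories with simple unit, over an algebraically closed field, in which their Heisenberg relation holds. No grading or Hopf structure is assumed. In characteristic zero they are exactly the tensor products of copies of the category of polynomial functors, of the categories of generic representations of finite fields, and of sign twists of the latter. In positive characteristic only vector spaces remain. In particular, the categorical form of Zelevinsky's decomposition theorem conjectured by Gal and Gal is true. We also compute the Heisenberg doubles which appear in the absence of a grading.
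\end{abstract}

\tableofcontents

\section{Introduction}

This article is about monoidal categories whose multiplication functor $m$ has an adjoint which is again monoidal. The basic example is the category $\cP$ of polynomial functors, where the adjoint sends $F$ to $F(-\oplus-)$. Gal and Gal \cite{GG} axiomatized this situation under the name of \emph{symmetric self-adjoint Hopf} (SSH) categories, as a categorification of Zelevinsky's positive self-adjoint Hopf algebras \cite{Z}. Their main result \cite[Theorems 1 and 2]{GG} is that on an SSH category the functors $m_F=F\otimes-$ and their right adjoints $\Delta_F$ satisfy the \emph{Heisenberg relation}: a canonical morphism
\begin{equation}\label{eq:intro}
\bigoplus \Delta_{F_{(1)}}X\otimes\Delta_{F_{(2)}}Y\longrightarrow\Delta_F(X\otimes Y)
\end{equation}
is invertible. Here $\bigoplus F_{(1)}\boxtimes F_{(2)}$ is the value on $F$ of the left adjoint of $m$. These functors therefore lift the Fock space action of a Heisenberg double. The categories of \cite{GG} are semisimple, of characteristic zero, and graded with finitely many simple objects in each degree.

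We ask for the exact range of validity of this theorem. The first step is formal. The morphism \eqref{eq:intro} makes sense for any linear braided category over any commutative ring, and it is invertible \emph{if and only if} a single Beck--Chevalley condition holds (Theorem~\ref{th:relation}).

Our main result, Theorem~\ref{th:main}, is a complete answer for semisimple symmetric categories. Let $\cC$ be such a category with simple unit, over an algebraically closed field of characteristic zero. Then the Heisenberg relation holds in $\cC$ if and only if
\[
\cC\simeq\boxtimes_{i\in I}\,\cC_i,\qquad\text{each $\cC_i$ being $\cP$, $\cF_q^+$ or $\cF_q^-$.}
\]
Here $\cF_q^+$ is the category of finite length functors from finite dimensional $\Fq$-spaces to vector spaces over the ground field, and $\cF_q^-$, for odd $q$, is the same category with its symmetry twisted by a sign. The factors are canonical subcategories of $\cC$. In positive characteristic the only solution is $\Vect$.

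This determines the Heisenberg action in every case (Corollary~\ref{cor:action}). A factor $\cP$ contributes the Heisenberg algebra of infinite rank. A factor $\cF_q^\pm$ admits no grading of the kind required in \cite{GG}. It contributes a quantum affine space, with relations $y_ax_b=|\Hom(a,b)|\,x_by_a$ indexed by the finite $\Fq[t^{\pm1}]$-modules. For SSH categories in the original sense only $\cP$ occurs, over any field of characteristic zero (Theorem~\ref{th:graded}). This proves the conjecture made in \cite[\S7.2]{GG}.

The graded case is short and follows Zelevinsky's argument. Without a grading there may be no primitive objects, and there is no degree to induct on. We study instead the symmetric monoidal functors from $\cC$ to super vector spaces, which we call \emph{points}. The two adjoints of $m$ give products and coproducts of points, and semisimplicity makes these abstractly isomorphic. From this we show that the endomorphisms of a suitable minimal point form a finite field, and that the factors found in this way exhaust $\cC$. The passage from an abstract isomorphism to the canonical one is modelled on an argument of Lack \cite{L}. The main external inputs are Deligne's classification of symmetric fusion categories \cite{D} and Kuhn's semisimplicity theorem \cite{Ku}.

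The closest earlier work is that of E.~Gal \cite{G}, who obtains an action of Khovanov's category \cite{Kh} on an SSH category from suitable adjunction data. For $\cP$ such an action is due to Hong and Yacobi \cite{HY}. Brundan, Savage and Webster \cite{BSW} proved that the Grothendieck ring of Khovanov's category is the Heisenberg algebra. Heisenberg actions on non-semisimple categories were constructed by Savage and Yacobi \cite{SY} for towers of algebras, and by Gyenge, Koppensteiner and Logvinenko \cite{GKL} for symmetric powers of dg categories. These actions are all on given graded categories. We know of no earlier classification of the categories on which the relation holds.

\subsection*{Scope and further questions}
Theorem~\ref{th:relation} needs neither semisimplicity nor symmetry, but our classification uses both. Without semisimplicity no comparable list can be expected, since every category with finite products gives an example (Remark~\ref{rem:products}). We do not classify the semisimple braided categories satisfying the relation, and we do not treat stable $\infty$-categories.

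\section{Notations}
\begin{itemize}
\item $\kk$ is a field, except in \S\ref{ssec:relation}. $\Vect$ and $\sVect$ are the categories of finite dimensional vector spaces and super vector spaces.
\item We write $XY$ for $X\otimes Y$ and $\sigma$ for the braiding, and we suppress associators. $\mathfrak S_n$ is the symmetric group.
\item A \emph{tensor category} is an essentially small additive $\kk$-linear symmetric monoidal category in which every object is a finite sum of simple objects, $\Hom$ between simple objects is $\kk$ or $0$ according as they are isomorphic or not, and $\one$ is simple. \emph{Duals are not assumed.} A \emph{tensor functor} is a linear strong symmetric monoidal functor.
\item Simple objects are taken up to isomorphism. $[X:Z]$ is the multiplicity of a simple $Z$ in $X$, and $Z\subset X$ means $[X:Z]>0$.
\item $\boxtimes$ is the Deligne product. An infinite product is the union of its finite subproducts. Tensor functors out of $\cC\boxtimes\cC'$, and monoidal transformations between them, are given by pairs.
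\item $\cP$, in characteristic zero, is the category of polynomial functors. By Schur--Weyl duality it is the additive Karoubi envelope of the free linear symmetric monoidal category on one object.
\end{itemize}

\section{Self-adjoint Hopf categories without a grading}

\subsection{The Hopf condition and the Heisenberg relation}\label{ssec:relation}
In this subsection $\kk$ is any commutative ring and $\cC$ is any small $\kk$-linear braided monoidal category. Composition, with the braiding of $W_{12}$ and $W_{21}$ inserted in the middle, defines a map
\begin{multline}\label{eq:hopf}
\int^{W_{ij}}\bigotimes_{i=1}^2\Hom(A_i,W_{i1}W_{i2})\otimes\bigotimes_{j=1}^2\Hom(W_{1j}W_{2j},X_j)\\
\longrightarrow\Hom(A_1A_2,X_1X_2).
\end{multline}

\begin{Definition}
$\cC$ satisfies the \emph{Hopf condition} if \eqref{eq:hopf} is always bijective. A tensor category satisfying it will be called a \emph{Hopf category}.
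\end{Definition}

Let $\widehat\cC$ be the category of linear presheaves on $\cC$ with Day convolution. For $F\in\cC$ the functor $m_F=F\otimes-$ on $\widehat\cC$ has the right adjoint $(\Delta_FX)(A)=X(FA)$. The associator gives $m_Fm_G\cong m_{FG}$ and $\Delta_G\Delta_F\cong\Delta_{FG}$. A morphism $F\to F_1F_2$, the braiding and the two counits give a morphism $F(\Delta_{F_1}X_1)(\Delta_{F_2}X_2)\to X_1X_2$. By adjunction we obtain
\begin{equation}\label{eq:heis}
\int^{F_1,F_2}\Hom(F,F_1F_2)\otimes(\Delta_{F_1}X_1)(\Delta_{F_2}X_2)\longrightarrow\Delta_F(X_1X_2).
\end{equation}
We say that the \emph{Heisenberg relation} holds if \eqref{eq:heis} is invertible for all $F\in\cC$ and $X_1,X_2\in\widehat\cC$. For an SSH category, Yoneda's lemma turns \eqref{eq:heis} into \eqref{eq:intro}. It is then the mate of the square built from the unit $F\to\bigoplus F_{(1)}F_{(2)}$ and the symmetry, which is the morphism of \cite[Theorem 2]{GG}.

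\begin{Theorem}\label{th:relation}
The Heisenberg relation holds in $\cC$ if and only if $\cC$ satisfies the Hopf condition.
\end{Theorem}

\begin{proof}
Both sides of \eqref{eq:heis} preserve colimits in $X_1$ and in $X_2$, so it suffices to take these representable. The value of $(\Delta_{F_1}X_1)(\Delta_{F_2}X_2)$ at $B\in\cC$ is
\[
\int^{B_1,B_2}\Hom(B,B_1B_2)\otimes\Hom(F_1B_1,X_1)\otimes\Hom(F_2B_2,X_2).
\]
Thus the value of \eqref{eq:heis} at $B$ is the map \eqref{eq:hopf} for $A_1=F$ and $A_2=B$, with $W_{1j}=F_j$ and $W_{2j}=B_j$.
\end{proof}

\begin{Remark}\label{rem:products}
Let $\cC$ be the linearization of a small category with finite products. Then $\Hom(A,WW')=\Hom(A,W)\otimes\Hom(A,W')$, so both sides of \eqref{eq:hopf} reduce to $\bigotimes_j\Hom(A_1A_2,X_j)$. Hence the Heisenberg relation holds.
\end{Remark}

\subsection{Basic properties}
For the rest of this section $\cC$ is a Hopf category and $m:\cC\boxtimes\cC\to\cC$ is its multiplication. Coends are now direct sums over simple objects. For simple $X$ and $Z$ we say that $X$ \emph{divides} $Z$ if $Z\subset XY$ for some $Y$. This is a preorder.

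\begin{Proposition}\label{prop:basic}
\begin{enumerate}
\item A simple object has finitely many divisors, and the only divisor of $\one$ is $\one$.
\item $m$ has adjoints $\Delta^l\dashv m\dashv\Delta^r$, and $\Delta^lZ\cong\Delta^rZ$ for every $Z$. They are tensor functors, and the units and counits are monoidal. Also $\Hom(\one,-)$ is a tensor functor.
\item Composition gives an isomorphism
\begin{multline}\label{eq:matrix}
\Hom(A_1\cdots A_r,X_1\cdots X_s)\cong\\
\bigoplus_{W}\ \bigotimes_i\Hom(A_i,W_{i1}\cdots W_{is})\otimes\bigotimes_j\Hom(W_{1j}\cdots W_{rj},X_j),
\end{multline}
where $W$ runs over the $r\times s$ matrices of simple objects.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $A_i=X_j=Z$ in \eqref{eq:hopf} and keep only the matrices $\left(\begin{smallmatrix}X&Y\\Y&X\end{smallmatrix}\right)$. This gives $\dim\End(ZZ)\ge\sum_{X,Y}[XY:Z]^4$, which proves (1).

By (1) both adjoints exist, and both send a simple $Z$ to $\bigoplus(X\boxtimes Y)^{\oplus[XY:Z]}$. The right adjoint of a tensor functor is lax symmetric monoidal, with monoidal unit and counit. Applying $\Hom(A_1\boxtimes A_2,-)$ to its structure morphism $\Delta^rX_1\,\Delta^rX_2\to\Delta^r(X_1X_2)$ gives \eqref{eq:hopf}, and $\Delta^r\one=\one\boxtimes\one$ by (1). So $\Delta^r$ is a tensor functor. The argument for $\Delta^l$ is dual, and the claim about $\Hom(\one,-)$ follows from (1).

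The right adjoint of $r$-fold multiplication is a composite of functors $\Delta^r\boxtimes\Id$, or is $\Hom(\one,-)$ if $r=0$. So it is a tensor functor, which is (3).
\end{proof}

Formula \eqref{eq:matrix} is the Beck--Chevalley condition for the square which presents a product of two finite sets. Every Cartesian square of finite sets is a disjoint union of such squares. Hopf categories are therefore the SSH categories of \cite{GG} with the grading, and the finiteness in each degree, omitted.

Call a simple $X\neq\one$ \emph{primitive} if $X\subset YY'$, with $Y,Y'$ simple, forces $Y=\one$ or $Y'=\one$.

\begin{Lemma}\label{lem:perm}
Let $X\ne\one$ be simple. Then $\kk\mathfrak S_n\to\End(X^{\otimes n})$ is a split injection of $\kk\mathfrak S_n$-bimodules. If $X$ is primitive this map is bijective, and $\Hom(X^{\otimes r},X^{\otimes s})=0$ for $r\neq s$.
\end{Lemma}

\begin{proof}
Consider the matrices in \eqref{eq:matrix} with one entry $X$ in each row and each column, and $\one$ elsewhere. Each contributes the line spanned by a permutation. Composition with permutations permutes rows and columns, so the other matrices give a complementary bimodule. If $X$ is primitive, no other matrix contributes.
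\end{proof}

\begin{Corollary}\label{cor:charp}
If $\kk$ has characteristic $p>0$, then $\cC=\Vect$.
\end{Corollary}

\begin{proof}
Suppose $X\neq\one$ is simple, and let $b$ be the sum of the elements of $\mathfrak S_p$. The algebra $\End(X^{\otimes p})$ is semisimple, so $b=bab$ for some $a$ in it. By Lemma~\ref{lem:perm} we may take $a\in\kk\mathfrak S_p$. But there $b$ is central and $b^2=0$, so $b=0$, a contradiction.
\end{proof}

\subsection{Cells and atoms}
A \emph{cell} is an equivalence class for divisibility. Cells are finite, and $\{\one\}$ is the least cell. An \emph{atom} is a cell which is minimal among the others. Every simple $Z\neq\one$ has a divisor in an atom. A cell $c$ is \emph{idempotent} if $Z\subset XY$ for some $X,Y,Z\in c$. An atom which is not idempotent consists of a single primitive object, and every primitive object arises in this way.

A nonempty set $S$ of simple objects is \emph{closed} if it contains the divisors of its elements. Discarding all summands outside $S$ then defines a tensor category $\cC_S$ and a tensor functor $\cC\to\cC_S$.

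Let $\gen S$ be the full subcategory of summands of sums of products of elements of $S\cup\{\one\}$. Suppose that $S$ is closed. By \eqref{eq:matrix} with $r=2$, a divisor of a summand of $X_1\cdots X_s$ is a summand of a product of divisors of the $X_j$. So the simple objects of $\gen S$ form a closed set, and $\gen S$ is again a Hopf category.

Denote by $\cD\subset\cC$ the subcategory generated in this way by all the atoms.

\begin{Proposition}\label{prop:atoms}
Multiplication is a tensor equivalence $\boxtimes_c\gen c\to\cD$, where $c$ runs over the atoms. If $c$ is not idempotent, then $\gen c\simeq\cP$.
\end{Proposition}

\begin{proof}
Every simple object of $\gen c$ other than $\one$ has a divisor in $c$, so $c$ is the only atom in $\gen c$. Hence for distinct atoms $c_1,\dots,c_r$ no two of the $\gen{c_i}$ share a simple object other than $\one$. If $A_i,X_i\in\gen{c_i}$, only matrices with $\one$ off the diagonal contribute to \eqref{eq:matrix}, and they give $\bigotimes_i\Hom(A_i,X_i)$. So the functor is fully faithful, and its image is $\cD$. The last claim follows from Lemma~\ref{lem:perm} and Corollary~\ref{cor:charp}.
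\end{proof}

\section{The categories $\cF_q^\pm$ of generic representations}\label{sec:F}
In this section $\kk$ is algebraically closed of characteristic zero.

\subsection{Definition and Hopf structure}
Consider functors from finite dimensional $\Fq$-spaces to $\kk$-spaces, and put $P_V=\kk[\Hom(V,-)]$. Kuhn \cite[Theorem 1.1 and \S2]{Ku} proved that this functor category is semisimple and that each $P_V$ has finite length. The simple functors correspond to the pairs $(n,\rho)$, with $\rho$ an irreducible representation of $GL_n(\Fq)$. The functor attached to $(n,\rho)$ vanishes in dimensions below $n$ and has the value $\rho$ on $\Fq^n$. By Yoneda's lemma and semisimplicity,
\begin{equation}\label{eq:pw}
\kk[\Hom(V,W)]\cong\bigoplus_{L\text{ simple}}\Hom_\kk(L(V),L(W)).
\end{equation}
Since $P_VP_W=P_{V\oplus W}$, the functors of finite length are closed under the pointwise tensor product.

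\begin{Definition}
$\cF_q^+$ is the tensor category of functors of finite length. For odd $q$, $\cF_q^-$ is the same monoidal category, with the symmetry obtained by regarding $F(V)$ as a super vector space with parity operator $F(-1_V)$.
\end{Definition}

\begin{Proposition}\label{prop:examples}
The categories $\cP$ and $\cF_q^\pm$ are pairwise inequivalent Hopf categories, each with exactly one atom.
\end{Proposition}

\begin{proof}
Identify $\cC\boxtimes\cC$ with a category of functors of two variables, with values in $\sVect$ in the case of $\cF_q^-$. Then $m\Phi(V)=\Phi(V,V)$ has the right adjoint $\Delta F(V,W)=F(V\oplus W)$. It preserves finite length; for $\cF_q^\pm$ this follows from $\Delta P_V=P_V\boxtimes P_V$. The unit and counit come from the inclusions into $V\oplus W$ and the sum $V\oplus V\to V$, so they are monoidal for the evident tensor structure on $\Delta$. The canonical lax structure on $\Delta$ is therefore the evident one, and \eqref{eq:hopf} is bijective.

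The only atom of $\cP$ is its primitive generator. In $\cF_q^\pm$ the simple functors which are nonzero on $\Fq$ are $\one$ and the functors $L_\chi$ attached to the characters $\chi$ of $\Fq^\times$. They form a closed set, and they generate because they are the summands of $P_{\Fq}$. Since $L_{\chi\chi'}\subset L_\chi L_{\chi'}$, the $L_\chi$ form the only atom. It is idempotent and has $q-1$ elements. Finally, $\Lambda^2L_\chi$ has a summand in the atom exactly when $L_\chi(\Fq)$ is odd, which distinguishes the two signs.
\end{proof}

\subsection{The Heisenberg double}
For a Hopf category $\cC$ the Grothendieck group $K=K(\cC)$ is a bialgebra. Its product and coproduct are adjoint for the form which makes the simple objects orthonormal. The \emph{Heisenberg double} $\Heis(K)$ is $K\otimes K$ with the product
\[
(x\otimes y)(x'\otimes y')=\sum x\,\Delta_{y_{(1)}}(x')\otimes y_{(2)}y',
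\]
where $\Delta_y$ is adjoint to the multiplication $m_y$. Its \emph{Fock space action} on $K$ is $x\otimes y\mapsto m_x\Delta_y$. For $\cP$ this is the faithful action of the Heisenberg algebra of infinite rank on symmetric functions \cite[\S5]{GG}.

\begin{Proposition}\label{prop:double}
The algebra $\kk\otimes\Heis(K(\cF_q^\pm))$ has a basis $x_ay_b$, where $a$ and $b$ run over the isomorphism classes of finite $\Fq[t^{\pm1}]$-modules, with
\[
x_ax_b=x_{a\oplus b},\qquad y_ay_b=y_{a\oplus b},\qquad y_ax_b=|\Hom(a,b)|\,x_by_a.
\]
Its Fock space action is faithful.
\end{Proposition}

\begin{proof}
For $a=(V,\phi)$ with $\phi\in GL(V)$, put $a^-=(V,\phi^{-1})$ and $g_a=\sum_L\operatorname{tr}L(\phi)\,[L]$. Then $\langle g_a,[F]\rangle=\operatorname{tr}F(\phi)$, which gives $g_ag_b=g_{a\oplus b}$ and $\Delta g_a=g_a\otimes g_a$. The matrix expressing the $g_a$ through the $[L]$ is block triangular, and its diagonal blocks are the character tables of the groups $GL_n(\Fq)$. So the $g_a$ form a basis of $\kk\otimes K$.

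Let $b=(W,\psi)$. The trace of $f\mapsto\psi f\phi^{-1}$ on the two sides of \eqref{eq:pw} gives $\langle g_{a^-},g_b\rangle=|\Hom(a,b)|$. The relations follow, with $x_a=g_a\otimes1$ and $y_a=1\otimes g_{a^-}$. An element $\sum c_{ab}x_ay_b$ sends $g_e$ to $\sum_a\langle\sum_bc_{ab}g_{b^-},g_e\rangle\,g_{a\oplus e}$. If this vanishes for all $e$, then all $c_{ab}=0$, by the Krull--Schmidt theorem and the nondegeneracy of the form.
\end{proof}

\section{The decomposition theorem}

\subsection{The statement}
We first settle the graded case.

\begin{Theorem}\label{th:graded}
Let $\cC$ be an SSH category in the sense of \cite{GG}, over any field of characteristic zero. Then $\cC$ is connected, and it is canonically equivalent to the tensor product of copies of $\cP$ indexed by its primitive objects.
\end{Theorem}

\begin{proof}
The part of degree zero is closed under products and has finitely many simple objects. So for $X$ of degree zero, $\dim\End(X^{\otimes n})$ grows at most exponentially. By Lemma~\ref{lem:perm}, $\one$ is the only simple object of degree zero. An idempotent cell must lie in degree zero, so no atom is idempotent. A simple object of positive degree which is not primitive is a summand of a product of two objects of smaller degree. Hence $\cD=\cC$, and Proposition~\ref{prop:atoms} applies. The SSH structure is determined by the symmetric monoidal structure, so the equivalence respects it.
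\end{proof}

In particular, every primitive object of an SSH category gives an action of Khovanov's category, by transport from $\cP$ \cite[\S7.2]{HY}. No assumption on adjunction data is needed.

\begin{Theorem}\label{th:main}
Let $\cC$ be a tensor category over an algebraically closed field $\kk$. If $\kk$ has characteristic zero, the following are equivalent:
\begin{enumerate}
\item the Heisenberg relation holds in $\cC$;
\item $\cC$ is a Hopf category;
\item $\cC$ is tensor equivalent to $\boxtimes_{i\in I}\,\cC_i$ for some set $I$, where each $\cC_i$ is $\cP$, or $\cF_q^+$ for a prime power $q$, or $\cF_q^-$ for an odd prime power $q$.
\end{enumerate}
The factors in (3) are unique: they are the subcategories $\gen c$ for the atoms $c$ of $\cC$. If $\kk$ has positive characteristic, (1) and (2) hold only for $\Vect$.
\end{Theorem}

\begin{Corollary}\label{cor:action}
Let $\cC$ be a Hopf category over an algebraically closed field. The functors $m_F\Delta_G$ descend to a faithful action of $\Heis(K(\cC))$. This categorical action is the external product of the actions on the factors $\cP$ and $\cF_q^\pm$, and $\Heis(K(\cC))$ is the tensor product of their Heisenberg doubles.
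\end{Corollary}

\begin{proof}
We have $m_{F\boxtimes F'}=m_F\boxtimes m_{F'}$, and likewise for the adjoints. The Fock space actions of the factors are faithful over $\kk$, and so is their tensor product.
\end{proof}

Theorem~\ref{th:relation} gives (1)$\Leftrightarrow$(2) in Theorem~\ref{th:main}, and Corollary~\ref{cor:charp} treats positive characteristic. The map \eqref{eq:hopf} for a Deligne product is the tensor product of the maps for the factors, and the atoms of a product are the atoms of its factors. So Proposition~\ref{prop:examples} gives (3)$\Rightarrow$(2) and the uniqueness. By Proposition~\ref{prop:atoms} it remains to show that an idempotent atom generates some $\cF_q^\pm$ (\S\ref{ssec:field}) and that $\cD=\cC$ (\S\ref{ssec:generation}).

\subsection{Points}
From now on $\kk$ is algebraically closed of characteristic zero and $\cC$ is a Hopf category. Morphisms of tensor functors are monoidal natural transformations. As there are no duals, they need not be invertible.

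Let $\cE$ be an additive linear symmetric monoidal category. The category of tensor functors $\cC\to\cE$ has the zero object $X\mapsto\Hom(\one,X)\otimes\one$. A zero morphism is the identity on $\one$ and vanishes on the other simple objects. This category also has coproducts and products:
\begin{equation}\label{eq:products}
\omega\sqcup\eta=(\omega\boxtimes\eta)\circ\Delta^r,\qquad\omega\times\eta=(\omega\boxtimes\eta)\circ\Delta^l.
\end{equation}
Indeed, precomposition with $m$ is the diagonal $\omega\mapsto(\omega,\omega)$, and the monoidal adjunctions of Proposition~\ref{prop:basic} provide its two adjoints. A morphism from a coproduct to a product is given by a matrix. We denote by $\nu:\omega\sqcup\eta\to\omega\times\eta$ the one given by the identity matrix.

In this subsection we assume that $\cC=\gen S$ for a finite set $S$.

\begin{Definition}
A \emph{point} of $\cC$ is a tensor functor $\omega:\cC\to\sVect$. Its \emph{support} is the closed set of simple $X$ with $\omega(X)\ne0$.
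\end{Definition}

The objectwise image of a morphism of points is again a point. For two points put
\[
\cO(\omega,\eta)=\bigoplus_{X\text{ simple}}\Hom_\kk(\omega X,\eta X)^*.
\]
As usual in Tannakian theory, the tensor product of $\cC$ makes this a supercommutative algebra. Its homomorphisms to a supercommutative algebra $R$ are the morphisms $R\otimes\omega\to R\otimes\eta$ of tensor functors to $R$-modules. It is generated by the summands with $X\in S$, so it is finitely generated.

\begin{Lemma}\label{lem:retract}
\begin{enumerate}
\item Points with the same support are isomorphic. In particular, $\omega\sqcup\eta\cong\omega\times\eta$.
\item For every morphism of points $f$ there is a morphism $g$ with $fgf=f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $D\in\cO(\omega,\omega)$ be the product, over $X\in S$, of the determinants of the even-even and odd-odd blocks of an endomorphism of $\omega(X)$. It takes the value $1$ at the identity, so it is not nilpotent. Suppose that $\cO(\omega,\omega)$ embeds in a finitely generated supercommutative algebra $B$. The odd elements of $B$ generate a nilpotent ideal, so by the Nullstellensatz some homomorphism $B\to\kk$ does not kill $D$. The resulting endomorphism of $\omega$ is invertible on $S$, hence everywhere.

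If $\omega$ and $\eta$ have the same support, the composition maps
\[
\Hom_\kk(\eta X,\omega X)\otimes\Hom_\kk(\omega X,\eta X)\to\End_\kk(\omega X)
\]
are all surjective. So we may take $B=\cO(\eta,\omega)\otimes\cO(\omega,\eta)$, and we find that $\omega$ is a retract of $\eta$. By symmetry $\dim\omega X=\dim\eta X$ for all $X$, so $\omega\cong\eta$. The two points in \eqref{eq:products} have the same support because $\Delta^rX\cong\Delta^lX$.

If $f:\omega\to\eta$ is objectwise injective, then $g\mapsto gf$ defines an embedding of $\cO(\omega,\omega)$ in $B=\cO(\eta,\omega)$. So $f$ has a left inverse. In the same way an objectwise surjective morphism has a right inverse. Factoring through the image gives (2).
\end{proof}

Points come from idempotent cells. Let $t$ be one, and let $\cT$ be the category of sums of its elements, with the product obtained by discarding the summands outside $t$. By Proposition~\ref{prop:fusion}, $\cT$ is a symmetric fusion category with some unit $u$, and the component of $Fu$ in $\cT$ defines a tensor functor $\cC\to\cT$.

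Deligne's theorem (\cite{D}, see also \cite[\S9.9]{EGNO}) says that a symmetric fusion category over $\kk$ is equivalent to some $\Rep(H,z)$. Here $H$ is a finite group, $z\in H$ is central with $z^2=1$, and the objects are the representations of $H$ on super vector spaces on which $z$ is the parity operator. Composing with the forgetful functor we get a point $\omega_t$ with an action of $H$. Its support is the set of divisors of $t$.

\begin{Lemma}\label{lem:conj}
Let $\omega$ be a point with finite support. Two automorphisms of $\omega$ with the same ordinary trace on every $\omega(X)$ are conjugate.
\end{Lemma}

\begin{proof}
Any product of elements of the support has a summand in the support. So the support has a greatest cell $t$, and $t$ is idempotent. By Lemma~\ref{lem:retract} we may assume $\omega=\omega_t$. An automorphism $g$ restricts to a monoidal automorphism of the forgetful functor of $\cT$, that is, to an element of $H$. It is determined by this restriction, since $g_F\otimes g_u=g_{Fu}$. So the automorphism group is $H$, and characters separate its conjugacy classes.
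\end{proof}

\subsection{The finite field of an idempotent atom}\label{ssec:field}

\begin{Proposition}\label{prop:field}
Let $c$ be an idempotent atom. Then $\gen c$ is tensor equivalent to some $\cF_q^\pm$, and its category of points is additive.
\end{Proposition}

\begin{proof}
We may assume $\cC=\gen c$. Let $U=\omega_c$, with $(H,z)$ as above. The support of $U$ is $c\cup\{\one\}$, and the map
\[
\kk[H\sqcup\{0\}]\to\prod_{X\text{ simple}}\End_\kk(UX)=\kk\times\kk[H]
\]
is bijective. So $\cO(U,U)$ is the algebra of functions on $H\sqcup\{0\}$, and $\End(U)=H\sqcup\{0\}$.

\emph{Step 1: $\nu:U\sqcup U\to U\times U$ is invertible.}
Suppose first that $H$ contains an element $g\neq1$. The points $U\sqcup U$ and $U\times U$ are isomorphic and have finite support. By \eqref{eq:products}, the automorphisms $1\sqcup g$ and $1\times g$ have the same traces. So Lemma~\ref{lem:conj} gives an isomorphism $\theta:U\sqcup U\to U\times U$ intertwining them. Its matrix satisfies $\theta_{12}g=\theta_{12}$ and $g\theta_{21}=\theta_{21}$, so $\theta_{12}=\theta_{21}=0$. An isomorphism has no zero row, so the diagonal entries lie in $H$. Hence $\nu=\theta\circ(\theta_{11}\sqcup\theta_{22})^{-1}$ is invertible.

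Now let $H=1$, and take any isomorphism $\theta$. The projections $p_1,p_2$ are distinct and nonzero, so the same holds for the rows of $\theta$. After permuting rows and columns, either $\theta=\nu$, or the columns of $\theta$ are $(1,0)$ and $(1,1)$. In the second case a morphism out of $U\times U$ is freely determined by its composites with these two morphisms $U\to U\times U$. So $\Hom(U\times U,U)=\{0,p_1,p_2,f\}$, where $f(1,0)=1$ and $f(1,1)=0$. The exchange of the factors preserves $\{0,p_1,p_2\}$, so it fixes $f$, and $f(0,1)=1$. Thus $s=(f,p_2)$ fixes $(1,0)$ and exchanges $(1,1)$ with $(0,1)$. Therefore $s^2=1$, and $\nu=s\theta$ is invertible.

\emph{Step 2: $\End(U)$ is a finite field.}
For the two inclusions $\cC\to\cC\boxtimes\cC$, the morphism $\nu$ is a monoidal transformation $\Delta^r\to\Delta^l$. Every other $\nu$ is obtained from it by applying $\omega\boxtimes\eta$. All divisors of $c$ lie in the support of $U$, so by Step 1 this transformation is invertible on $c$. Hence it is invertible on $\cC$. Thus tensor functors from $\cC$ to any $\cE$ form a category with biproducts, whose morphisms can be added.

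In particular $R=\End(U)=H\sqcup\{0\}$ is a semiring, and the $n$-fold biproduct $U^n$ has endomorphisms $M_n(R)$. Suppose that no sum of two elements of $H$ is zero. Then the sum of all elements of $H$ lies in $H$ and is fixed by multiplication by $H$. So $H=1$ and $1+1=1$. Let $f\in M_3(R)$ have zeros on the diagonal and ones elsewhere. If some entry $g_{jl}$ of a matrix $g$ is $1$, then $(fgf)_{ii}=1$ for $i\notin\{j,l\}$. So $fgf=f$ has no solution, contrary to Lemma~\ref{lem:retract}.

Hence $1$ has an additive inverse and $R$ is a finite division ring. By Wedderburn's theorem $R=\Fq$ for some $q$, and then $z=\pm1$. Let $p$ be the characteristic of $\Fq$. The sum of $p$ copies of the identity of the tensor functor $\Id_\cC$ is the zero morphism, since this can be checked on $c$ after applying $U$. So the same holds for every point, and the category of points is additive.

\emph{Step 3: the equivalence.}
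Send $X\in\cC$ to the functor $\Fq^n\mapsto U^n(X)$. This is a tensor functor from $\cC$ to the functors with values in $\sVect$ on which the scalar $z$ acts as the parity operator.

The universal properties of \eqref{eq:products} hold with coefficients in any supercommutative algebra. So $\cO(U^n,U^n)=\cO(U,U)^{\otimes n^2}$ is the algebra of functions on $M_n(\Fq)$. Dually,
\[
\kk[M_n(\Fq)]\cong\prod_{X\text{ simple}}\End_\kk(U^nX).
\]
Thus the nonzero $U^n(X)$ are the simple $\kk[M_n(\Fq)]$-modules, each taken once. By \eqref{eq:pw} the same is true of the nonzero $L(\Fq^n)$, for $L$ a simple functor. Every simple $X$ lies in the support of $U^n$ for large $n$, since $c$ generates. It follows that our functor is a bijection from the simple objects of $\cC$ to the simple functors. So it is an equivalence with $\cF_q^+$ if $z=1$, and with $\cF_q^-$ otherwise.
\end{proof}

\subsection{The atoms generate}\label{ssec:generation}
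Suppose that $\cD\neq\cC$. Let $c$ be a cell which is minimal among those outside $\cD$, and let $S$ be its set of divisors. Then $T=S\setminus c$ lies in $\cD$. The atoms of $\gen S$ lie in $S$ and generate $\cD\cap\gen S$. So we may replace $\cC$ by $\gen S$, and $\cC$ then has finitely many atoms.

\begin{Lemma}\label{lem:point}
Some point of $\cC$ is nonzero on $c$.
\end{Lemma}

\begin{proof}
If $c$ is idempotent, take $\omega_c$. Assume that it is not. We will construct a first order deformation of a point supported on $T$, and then exponentiate it.

Let $F\in T$. Then $Z\subset FW$ for some $Z\in c$ and some simple $W$. Since $W$ cannot lie in $\cD$, it lies in $c$. So $T$ is exactly the set of simple $F$ with $N_F\neq0$ in Lemma~\ref{lem:PF}. Let $t$ be its greatest cell, which is idempotent, and let $u$ be the unit of the corresponding category $\cT$.

The matrix $N_u$ is idempotent, has nonnegative integer entries, and has no zero row or column. Its column sums satisfy $s_j=\sum_is_i(N_u)_{ij}$, which forces all $s_i=1$. So $N_u$ is a permutation matrix, hence the identity. The sums of elements of $t\cup c$ form an ideal $\cN$ of $\cC_S$, and we have shown that $u\otimes-$ is an equivalence of $\cN$. So $u$ is a unit of $\cN$, and Remark~\ref{rem:ideal} gives a tensor functor $\pi:\cC\to\cN$.

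We now allow super objects and write $\Hom$ for the super space of morphisms. Let $O\in\cT\boxtimes\sVect$ be the regular commutative algebra of $\cT=\Rep(H,z)$, so that $\Hom(F,O)=\omega_t(F)^*$. For $F\in\cT$ the $O$-module $F^\vee O$ is free, so the canonical map
\begin{equation}\label{eq:free}
\Hom(F,O)\otimes O\to F^\vee O
\end{equation}
is invertible. Fix $Z\in c$ and define two super presheaves on $\cC$:
\[
I_0(X)=\Hom(\pi X,O),\qquad M(X)=\Hom(\pi X,OZ).
\]
Then $I_0=\omega_t^*$ is a commutative algebra supported on $T$, and $M$ is a nonzero $I_0$-module supported on $c$. The map
\begin{equation}\label{eq:derivation}
I_0(X)\otimes M(Y)\ \oplus\ M(X)\otimes I_0(Y)\longrightarrow M(XY)
\end{equation}
is bijective. Indeed, for simple $X$ and $Y$ both sides vanish unless one lies in $T$ and the other in $c$. For $X\in T$ and $Y\in c$, take \eqref{eq:free} with $F=\pi X$ and apply $\Hom(\pi Y,-\otimes Z)$.

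Let $I=\Sym_{I_0}(M)=\bigoplus_nI_n$. The functor $\Delta^r$ extends to a symmetric monoidal functor on super presheaves which preserves colimits, given by $(\Delta^rI)(X,Y)=I(XY)$. The multiplication of $I$ is adjoint to a morphism of graded algebras $I\boxtimes I\to\Delta^rI$. Each of these is the symmetric algebra of its part of degree $1$ over its part of degree $0$. The morphism is invertible in degree $0$ because $\omega_t$ is a tensor functor, and in degree $1$ by \eqref{eq:derivation}. So $I(X)\otimes I(Y)\to I(XY)$ is always bijective.

For $n\ge2$ the presheaf $I_n$ is a quotient of $M^{\otimes n}$. It vanishes on $S$, because $c$ is not idempotent. Hence $I(\one)=\kk$, and $I(X)$ is finite dimensional for $X\in S$ and therefore for all $X$. Thus $X\mapsto I(X)^*$ is the required point.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
The subcategory $\cD$ is closed under products and divisors. So the projection onto the summands lying in $\cD$ is a monoidal idempotent $e$ of $\Id_\cC$. It acts on every point $A$ and commutes with all morphisms. Write $\bar A$ for its image, and let $\cA$ be the category of points with $\bar A=A$. The functor $A\mapsto\bar A$ is both left and right adjoint to the inclusion of $\cA$, so it preserves coproducts and products.

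The category $\cA$ is the category of points of $\cD$. It is additive by Propositions~\ref{prop:atoms} and~\ref{prop:field}, since the points of $\cP$ form $\sVect$. Its idempotents split, so by Lemma~\ref{lem:retract}(2) it is a semisimple abelian category. Its objects have finite length, since a proper summand has smaller total dimension on $S$.

By Lemma~\ref{lem:point} there are points outside $\cA$. Choose one, $A$, for which $V=\bar A$ has the least length. The support of $A$ contains an atom, so $V\neq0$. Applying the minimality to the image of an endomorphism, we get:
\begin{equation}\label{eq:minimal}
\text{if $f\in\End(A)$ and $ef\neq f$, then $\bar f\in\End(V)$ is invertible.}
\end{equation}

Put $U=V\oplus V$ and $W=V\oplus U=\overline{A\times U}$. By Lemma~\ref{lem:retract} there is an isomorphism $\theta:A\sqcup U\to A\times U$. Let $V'\subset W$ be the image of $\bar A$ under $\bar\theta$. Since $\Hom(U,A\sqcup U)=\Hom(U,V\oplus U)$, the monoid of endomorphisms of $A\sqcup U$ fixing $A$ is isomorphic to the monoid of endomorphisms of $V\oplus U$ fixing $V$. Transporting by $\theta$, we see that \emph{every automorphism of $W$ which is the identity on $V'$ lifts to an automorphism of $A\times U$.}

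As $U$ is longer than $V'$, it has a simple subobject $L$ not contained in $V'$. Both $\Hom(L,U)$ and $\Hom(L,V')$ are proper subgroups of $\Hom(L,W)$, the first because $L$ occurs in $V$. A group is not the union of two proper subgroups. So $W$ contains a copy $L'$ of $L$ which lies in neither $U$ nor $V'$.

By semisimplicity, some automorphism of $W$ is the identity on $V'$ and takes $L'$ to $L$. Lift it to an automorphism $s$ of $A\times U$. Since $L'\cap U=0$, the subobject $L'$ lies in the graph of some $\psi:V\to U$, which we regard as a morphism $A\to U$. Consider
\[
f:\ A\xrightarrow{(1,\psi)}A\times U\xrightarrow{\ s\ }A\times U\longrightarrow A.
\]
The morphism $s\circ(1,\psi)$ has a left inverse and $A\notin\cA$, so it is not fixed by $e$. Its component in $U$ is fixed by $e$. Hence its other component is not, that is, $ef\ne f$. But $\bar f$ kills the projection of $L'$ to $V$, which is nonzero. This contradicts \eqref{eq:minimal}. So $\cD=\cC$.
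\end{proof}

\appendix
\section{Idempotent cells}
Here $\cC$ is a tensor category in which every simple object has finitely many divisors. The first lemma is the usual Perron--Frobenius argument for cells; compare \cite{KM}.

\begin{Lemma}\label{lem:PF}
Let $c$ be a cell, and put $N_F=([FA:Z])_{Z,A\in c}$ for $F\in\cC$. There are a positive vector $r=(r_A)_{A\in c}$ and a ring homomorphism $d:K(\cC)\to\mathbb R$ with $N_Fr=d(F)r$. If $N_F\neq0$, then $d(F)>0$ and $N_F$ has no zero row or column. The simple $F$ with $N_F\ne0$ form a finite closed set with a greatest cell, and that cell is idempotent.
\end{Lemma}

\begin{proof}
A multiple of $c$ outside $c$ does not divide $c$, so $N_{FG}=N_FN_G$. These matrices commute, and for a suitable direct sum $F$ all entries of $N_F$ are positive. The left and right Perron--Frobenius vectors of this matrix are then eigenvectors of every $N_G$. This gives $r$, $d$ and the claim about rows and columns.

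If $Z\subset XY$ then $d(Z)\le d(X)d(Y)$, so the set in question is closed. It consists of divisors of $c$, so it is finite. Any product of its elements has a summand in it, which gives the last claims.
\end{proof}

\begin{Remark}\label{rem:ideal}
In a category with an associative symmetric product, an object $u$ is a unit as soon as $uu\cong u$ and $u\otimes-$ is an equivalence \cite[\S\S2.1--2.2]{EGNO}. If an ideal of a symmetric monoidal category has a unit $u$ of its own, then $F\mapsto Fu$ is a symmetric monoidal functor to this ideal, by means of $(Fu)(F'u)\cong FF'uu\cong FF'u$.
\end{Remark}

For related results on automatic rigidity and on units, see \cite{EP} and \cite{St}. We give a direct proof of the statement we need.

\begin{Proposition}\label{prop:fusion}
Let $t$ be an idempotent cell with set of divisors $T$, and let $\cT$ be the ideal of $\cC_T$ formed by the sums of elements of $t$. Then $\cT$ has a simple unit $u$, and its objects have duals. Thus $\cT$ is a symmetric fusion category, and $F\mapsto Fu$ defines a tensor functor $\cC\to\cC_T\to\cT$.
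\end{Proposition}

\begin{proof}
All objects and products below are in $\cT$. Apply Lemma~\ref{lem:PF} to $t$. The function $d$ is multiplicative on $\cT$ and positive on nonzero objects. For $Y\neq0$ the functor $Y\otimes-$ is faithful, and every simple object occurs in some $YA$. For any additive function $\varphi$ on objects,
\begin{equation}\label{eq:average}
\sum_{A\in t}r_A\,\varphi(AY)=d(Y)\sum_{A\in t}r_A\,\varphi(A).
\end{equation}
Fix $X\in t$. Let $G$ be the right adjoint of $X\otimes-$, with unit $\eta$ and counit $\varepsilon$, and let $\kappa_{A,Y}:G(A)Y\to G(AY)$ be adjoint to $\varepsilon_A\otimes1$. Then
\begin{equation}\label{eq:kappa}
\kappa_{A,YY'}=\kappa_{AY,Y'}\circ(\kappa_{A,Y}\otimes1),\qquad\eta_{BY}=\kappa_{XB,Y}\circ(\eta_B\otimes1).
\end{equation}

\emph{Step 1: kernels and images.}
Put $\rho(Y)=\sum_Ar_A\,d(\im\kappa_{A,Y})$. This is additive in $Y$. The image of $\kappa_{A,YY'}$ is a quotient of $(\im\kappa_{A,Y})Y'$ and a subobject of $\im\kappa_{AY,Y'}$. With \eqref{eq:average} this gives
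\[
\rho(YY')\le\rho(Y)d(Y'),\qquad\rho(YY')\le d(Y)\rho(Y').
\]
Take a simple $Y$ which minimizes $\rho/d$. By the first inequality every simple summand of every $YY'$ minimizes it too. So $\rho/d$ is constant, and both inequalities are always equalities. Hence
\begin{equation}\label{eq:ranks}
\ker\kappa_{A,YY'}=(\ker\kappa_{A,Y})Y',\qquad\im\kappa_{A,YY'}=\im\kappa_{AY,Y'}.
\end{equation}

\emph{Step 2: $\kappa$ is invertible.}
Let $E=G(X)$ and define
\[
p_A=G(\varepsilon_A)\circ\kappa_{X,G(A)}:E\,G(A)\to G(A),\qquad\lambda_A=\kappa_{A,E}\circ\sigma:E\,G(A)\to G(AE).
\]
We have
\begin{equation}\label{eq:p}
p_{AY}\circ(1_E\otimes\kappa_{A,Y})=\kappa_{A,Y}\circ(p_A\otimes1_Y),
\end{equation}
since both sides are adjoint to the composite of $\varepsilon_X\otimes1$ and $\varepsilon_A\otimes1$.

By \eqref{eq:kappa} and \eqref{eq:ranks}, $\im\eta_C\subset\im\kappa_{X,C}$ whenever $C$ is a product $BY$. By naturality this holds for all $C$. Taking $C=G(A)$ and using $G(\varepsilon_A)\eta_{G(A)}=1$, we see that $p_A$ is surjective.

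Next, $\sigma_{E,Y}$ identifies $\ker\kappa_{A,EY}$ with $\ker\kappa_{A,YE}$. By \eqref{eq:ranks} this means that $(\ker\lambda_A)Y=E(\ker\kappa_{A,Y})$ inside $E\,G(A)Y$. Put $Q=p_A(\ker\lambda_A)\subset G(A)$. By \eqref{eq:p}, $\kappa_{A,Y}$ kills $QY$. So the morphism $XQ\to A$ adjoint to the inclusion of $Q$ vanishes after multiplication by $Y$. By faithfulness $Q=0$. Thus $p_A$ kills $\ker\lambda_A$.

The second equality in \eqref{eq:ranks}, with $Y'=E$, says that
\[
E\,G(AY)=\im(1_E\otimes\kappa_{A,Y})+\ker\lambda_{AY}.
\]
Applying $p_{AY}$ and using \eqref{eq:p}, we find that $\kappa_{A,Y}$ is surjective. By \eqref{eq:average} we have $\sum r_A\,d(G(A)Y)=\sum r_A\,d(G(AY))$. So every $\kappa_{A,Y}$ is invertible.

\emph{Step 3: the unit and duals.}
Put $\iota_Y=\kappa_{X,Y}^{-1}\eta_Y:Y\to EY$. It is natural in $Y$, and it is injective because $X\otimes-$ is faithful. By \eqref{eq:kappa}, $\iota_{YY'}=\iota_Y\otimes1$. Naturality with respect to $\sigma_{E,Y}$ then gives $(\sigma_{E,E}\,\iota_E)\otimes1_Y=1_E\otimes\iota_Y$.

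Let $u$ be the equalizer of $\iota_E$ and $\sigma_{E,E}\,\iota_E$. Then $uY$ is the equalizer of $\iota_{EY}$ and $1_E\otimes\iota_Y$. By naturality it contains the image of $\iota_Y$. Conversely, let $y$ equalize the two morphisms, and let $\gamma:EY\to C$ be the cokernel of $\iota_Y$. Then
\[
\iota_C\,\gamma\,y=(1\otimes\gamma)\,\iota_{EY}\,y=(1\otimes\gamma\iota_Y)\,y=0,
\]
so $\gamma y=0$. Hence $uY\cong Y$ naturally in $Y$, and $u$ is a unit. It is simple because products of nonzero objects are nonzero.

Finally, $G$ is the internal $\Hom$ from $X$, and the canonical morphism $\kappa_{u,Y}:G(u)Y\to G(Y)$ is invertible. So $G(u)$ is dual to $X$. The last assertion is Remark~\ref{rem:ideal}.
\end{proof}

\end{document}
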